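\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ct}{ct}
\newcommand{\St}{\mathrm{St}}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
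\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf A closed formula for simple biset functors}
\vspace{1cm}

{\footnotesize
\noindent{\bf Abstract:} Let $k$ be an algebraically closed field of characteristic zero. Bouc, Stancu and Th\'evenaz expressed the dimension of the evaluation $S_{H,V}(G)$ of a simple biset functor through the rank of a bilinear form. We replace this rank by a closed formula in ordinary characters, valid for all finite groups $G$ and $H$ and all simple $k\Out(H)$-modules $V$. This classifies the simple modules of every double Burnside algebra $kB(G,G)$ and gives their dimensions. Outside an explicit list of pairs $(H,V)$, the formula is a sum of dimensions of fixed point spaces of $V$.

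\medskip
\noindent{\bf AMS Subject Classification:} 19A22, 20C15, 20C33.\\
{\bf Key words:} biset functor, double Burnside ring, socle, Steinberg module.\par}

\section{Introduction}

The simple modules of the double Burnside algebra $kB(G,G)$ are the non-zero evaluations $S_{H,V}(G)$ of simple biset functors, where $H$ is a subquotient of $G$ and $V$ is a simple $k\Out(H)$-module \cite{BST1}. To classify them, one has to decide which evaluations vanish. Theorem~7.1 of \cite{BST1} states that $\dim V\cdot\dim S_{H,V}(G)$ is the rank of a certain bilinear form, but leaves this rank to be computed case by case. The absence of a closed formula is pointed out in \cite{BST2}, and its consequences for $kB(G,G)$ are studied in \cite{Ro}.

Formulas have been found under restrictions. In characteristic zero, Bouc \cite{Bo1} treated the case where $H$ is a $B$-group and $V$ is trivial, and the case where $V$ is primitive. The paper \cite{BST2} covers the case where all sections of $G$ with quotient $H$ are minimal, and gives a general vanishing criterion by linear equations (see also \cite{BD}). The closest and, to our knowledge, latest result is due to Bouc \cite{Bo3}. It gives $\dim S_{H,V}(G)$ for all $G$ when $H$ is a $p$-group, $V$ is trivial, and $k$ has characteristic zero.

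The aim of this paper is to remove all restrictions on $G$, $H$ and $V$ in characteristic zero. We prove that
$$\dim S_{H,V}(G)=\sum_{(T,S)}\ \sum_{W}\ c_{V,W}\,\dim W^{N_G(T,S)}.$$
Here $(T,S)$ runs over the conjugacy classes of \emph{saturated} sections of $G$ whose deflation number $m_{T,S}$ is non-zero, and $W$ runs over the simple $k\Out(T/S)$-modules. The coefficient $c_{V,W}$ is a non-negative integer which does not depend on $G$, and it is given by an explicit character sum. The proof reduces the bilinear form to blocks governed by the socle of $H$, and finds all the eigenvalues of these blocks.

We also list the \emph{exceptional} pairs $(H,V)$, for which a zero eigenvalue can occur. For abelian minimal normal subgroups of $H$, they come from Steinberg modules and close relatives. For all other pairs, $\dim S_{H,V}(G)$ is the sum of the numbers $\dim V^{N_G(T,P)}$ over an explicit set of sections with $T/P\cong H$. In particular, the theorem of \cite{Bo3} extends to every $V$ whenever $H$ is a non-abelian $p$-group. The main formula remains true in characteristic $p$ if $p$ divides neither $|G|$ nor $|\Aut(K)|$ for any subquotient $K$ of $G$. We do not treat the remaining primes.

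Several ideas are borrowed. The first reduction follows \cite{Bo3}. Grouping chief factors by type goes back to the factorizations of Eulerian functions by Gasch\"utz \cite{Ga} and by Detomi and Lucchini \cite{DL}. The use of Jucys--Murphy elements and contents is modelled on the theory of partition algebras and of Deligne's category \cite{DW,CO}. Knop's tensor envelopes \cite{Kn}, which cover finite sets, finite vector spaces and finite groups at once, suggested this analogy.

Section~2 describes evaluations by means of a matrix indexed by epimorphisms, and Section~3 splits this matrix into blocks. Section~4 diagonalizes two families of operators, with which the blocks are identified in Section~5. The main theorem is proved in Section~6. The exceptional pairs are determined in Section~7, and Section~8 contains examples.

\section{Biset functors and epimorphisms}

All groups are finite. Except in Theorem~\ref{modular}, the field $k$ is algebraically closed of characteristic zero. We fix a group $H$ and a simple $k\Out(H)$-module $V$. The simple functor $S_{H,V}$ takes the value $V$ at $H$ and vanishes on the proper subquotients of $H$. A section of $G$ is a pair $(T,S)$ with $S\trianglelefteq T\le G$, and $N_G(T,S)=N_G(T)\cap N_G(S)$.

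We need some facts from Chapter~5 and Proposition~6.5.5 of \cite{Bo2} (see also \cite{Bo3}). Let $\mu$ be the M\"obius function of the subgroup lattice. For $P\trianglelefteq T$, put $m_{T,P}=\sum_{XP=T}\mu(X,T)/|T:X|$. If $P\le Y\le T$, and if $S\le P$ is normal in $T$, then
\begin{equation}\label{m}
\sum_{XP=Y}\frac{\mu(X,T)}{|T:X|}=m_{T,P}\,\frac{\mu(Y,T)}{|T:Y|},
\qquad m_{T,P}=m_{T,S}\,m_{T/S,P/S}.
\end{equation}
Moreover $m_{T,P}\ne0$ if and only if $\beta(T)\cong\beta(T/P)$, where $\beta(T)$ is the largest quotient of $T$ which is a $B$-group. The element
$$\tilde e_T=\sum_{X\le T}\frac{\mu(X,T)}{|T:X|}\Ind_X^T\Res_X^T$$
is an idempotent, and $\tilde e_T\Ind_X^T=0$ and $\Res_X^T\tilde e_T=0$ for $X<T$. For every biset functor $F$,
\begin{equation}\label{split}
F(G)\cong\bigoplus_T\big(\tilde e_TF(T)\big)^{N_G(T)},
\end{equation}
where $T$ runs over the subgroups of $G$ up to conjugation. All this only requires $|G|$ to be invertible in $k$.

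For $f,g$ in the set $\Epi(T,H)$ of epimorphisms, define
$$M_T(g,f)=\sum_{X}\frac{\mu(X,T)}{|T:X|},$$
summed over the subgroups $X\le T$ with $f|_X=g|_X$ and $f(X)=H$. This symmetric matrix is an operator on $k\Epi(T,H)$ commuting with $\Aut(T)$ and $\Aut(H)$. For an $\Aut(H)$-stable set $\cE$ of epimorphisms, put $V[\cE]=\Hom_{k\Aut(H)}(k\cE,V)$. If $k\cE$ is stable under $M_T$, then $M_T$ acts on $V[\cE]$ by composition. The next two lemmas are variants of results in Section~3 of \cite{Bo3}.

\begin{lemma}\label{image}
The $k\Aut(T)$-module $\tilde e_TS_{H,V}(T)$ is isomorphic to the image of $M_T$ on $V[\Epi(T,H)]$.
\end{lemma}

\begin{proof}
Write $\Inf_f$ and $\Def_f$ for inflation and deflation along $f$. By simplicity, $S_{H,V}$ is generated by $V$, and an element of $S_{H,V}(T)$ killed by all $(H,T)$-bisets is zero. Bisets factoring through a proper subquotient of $H$ act by zero. Hence $\tilde e_TS_{H,V}(T)$ is spanned by the elements $\tilde e_T\Inf_fv$ with $f\in\Epi(T,H)$ and $v\in V$, and the map $x\mapsto(g\mapsto\Def_gx)$ embeds it equivariantly in $V[\Epi(T,H)]$.

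The biset $\Def_g\Ind_X^T\Res_X^T\Inf_f$ is transitive, with stabilizer $(g,f)(X)$. It acts on $V$ as $\theta$ if this subgroup is the graph of an automorphism $\theta$ of $H$, and as zero otherwise. Therefore
$$\Def_g\tilde e_T\Inf_fv=\sum_{\theta\in\Aut(H)}M_T(g,\theta f)\,\theta v .$$
As a function of $g$, this is the image under $M_T$ of the equivariant function supported on the orbit of $f$ with value $v$ at $f$. Such functions span $V[\Epi(T,H)]$.
\end{proof}

For $N\trianglelefteq H$, let $\mu_H(N)$ be the M\"obius number of the lattice of normal subgroups of $H$ contained in $N$. It vanishes unless $N$ is a join of atoms, that is, unless $N\le\Soc(H)$.

\begin{lemma}\label{entries}
Let $f,g\in\Epi(T,H)$, $N=g(\Ker f)$ and $P=\Ker f\cap\Ker g$. If $f$ and $g$ agree modulo $N$, then $M_T(g,f)=m_{T,P}\,\mu_H(N)/|N|$. Otherwise $M_T(g,f)=0$.
\end{lemma}

\begin{proof}
Let $Y=\{x\in T\mid f(x)=g(x)\}$. The entry is zero unless $f(Y)=H$, which means that $(g,f)(T)$ contains the diagonal $\Delta$ of $H\times H$. Now $(g,f)(T)$ has order $|N||H|$ and contains $N\times1$. So the condition is $(g,f)(T)=(N\times1)\Delta$, that is, $f$ and $g$ agree modulo $N$. In that case, the sum defining the entry runs over the $X$ with $XP=Y$. Moreover $|T:Y|=|N|$, and the interval $[Y,T]$ is isomorphic to the lattice of normal subgroups of $H$ in $N$. Apply (\ref{m}).
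\end{proof}

\section{Socle extensions}

Put $Q=H/\Soc(H)$. A \emph{group over $Q$} is a group with an epimorphism onto $Q$. We write $\Epi_Q$ and $\Aut_Q$ for maps compatible with these epimorphisms, and $\times_Q$ for fibre products. For $f\in\Epi(T,H)$, let $\bar f:T\to Q$ be the induced map.

To a minimal normal subgroup $A$ of $H$ we attach a group over $Q$:
$$E_A=A\rtimes Q\ \text{ if $A$ is abelian},\qquad E_A=H/C_{\Soc(H)}(A)\ \text{ otherwise}.$$
The kernel of $E_A\to Q$ is $A$, and it is minimal normal in $E_A$. The \emph{type} of $A$ is the isomorphism class of $E_A$ over $Q$. We choose one subgroup $A$ of each type and use it as the name of the type. The socle is the direct product of the subgroups $\Soc_A(H)$ generated by the minimal normal subgroups of each type. Let $H_A$ be the quotient of $H$ by all these factors except $\Soc_A(H)$. Then $H$ is the fibre product over $Q$ of the groups $H_A$.

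An epimorphism $f:K\to H$ is a \emph{socle extension} if it is isomorphic to the first projection of
$$H\times_QE_{A_1}\times_Q\cdots\times_QE_{A_d}\ \cong\ (A_1\times\cdots\times A_d)\rtimes H$$
for some types $A_1,\dots,A_d$, with $d\ge0$ and repetitions allowed. Then $\Ker\bar f$ is a product of minimal normal subgroups of $K$, and it contains $\Soc(K)$ because $f$ maps socle into socle. Thus $f$ identifies $K/\Soc(K)$ with $Q$, and the types of $K$ with those of $H$. We write $\cE(K,H)$ for the set of socle extensions $K\to H$.

For any $f\in\Epi(T,H)$, view $T$ over $Q$ by means of $\bar f$, and put
$$\Lambda(f)=\Ker f\ \cap\ \bigcap_A\ \bigcap_{h\in\Epi_Q(T,E_A)}\Ker h .$$
For a section $(T,S)$, write $\Lambda(T,S)$ for this subgroup when $f$ is the projection onto $T/S$. We call $(T,S)$ \emph{saturated} if $\Lambda(T,S)=S$.

\begin{lemma}\label{Lambda}
Let $f,g\in\Epi(T,H)$.
\begin{enumerate}
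\item $\Lambda(f)$ is the smallest normal subgroup $S\le\Ker f$ of $T$ such that $T/S\to H$ is a socle extension.
\item For any such $S$, we have $\Lambda(T,S)=\Lambda(f)$.
\item If $\bar f=\bar g$, then $\Lambda(f)=\Lambda(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any such $S$ is the intersection of $\Ker f$ with some of the subgroups $\Ker h$, so it contains $\Lambda(f)$. If some $h\in\Epi_Q(T,E_A)$ does not kill $S$, then $h(S)=A$, whence $T/(S\cap\Ker h)\cong T/S\times_QE_A$. Starting with $S=\Ker f$ and iterating, we obtain (1). Since $T/S$ and $H$ have the same types, the same maps $h$ occur in the definitions of $\Lambda(T,S)$ and $\Lambda(f)$. This gives (2).

For (3), it suffices by symmetry to show that $g$ kills $\Lambda(f)$. Write $\Soc(H)$ as a direct product of minimal normal subgroups $N_i$, and let $\delta_i(x)\in N_i$ be the components of $g(x)f(x)^{-1}$. If $N_i$ is non-abelian, the composite of $g$ with $H\to E_{N_i}$ is one of the maps $h$. If $N_i$ is abelian, then $\delta_i$ is a cocycle, and the homomorphism $(\delta_i,\bar f):T\to N_i\rtimes Q$ is either one of the maps $h$ or trivial on $\Ker\bar f$. In all cases $\delta_i$ is trivial on $\Lambda(f)$.
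\end{proof}

By Lemma~\ref{entries}, $M_T(g,f)\ne0$ implies $\bar f=\bar g$. Hence $M_K$ preserves $k\cE(K,H)$, which is spanned by the $f$ with $\Lambda(f)=1$.

\begin{proposition}\label{reduction}
For every group $G$,
$$S_{H,V}(G)\cong\bigoplus_{(T,S)}\Big(M_{T/S}\,V[\cE(T/S,H)]\Big)^{N_G(T,S)},$$
where $(T,S)$ runs over the conjugacy classes of saturated sections of $G$ with $m_{T,S}\ne0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{Lambda}, the fibres of $\Lambda$ on $\Epi(T,H)$ are the sets $\cE(T/S,H)$ with $(T,S)$ saturated, and $M_T$ is block diagonal for this partition. By Lemma~\ref{entries} and (\ref{m}), the block indexed by $S$ is $m_{T,S}M_{T/S}$. Now apply Lemma~\ref{image} and (\ref{split}).
\end{proof}

The deflation numbers occurring inside the blocks are given by the following lemma, a form of the factorizations of \cite{Ga,DL}. Put $u_A=m_{E_A,A}$.

\begin{lemma}\label{step}
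Let $K'$ be a group over $Q$ and $K=K'\times_QE_A$. Then
$$m_{K,A}=u_A-|\Epi_Q(K',E_A)|/|A| .$$
If $A$ is abelian, this number equals $1-|Z^1(K',A)|/|A|$.
\end{lemma}

\begin{proof}
Let $\rho:K\to E_A$ be the projection, and let $X$ be a supplement of $A$ in $K$. If $\rho(X)=E_A$, then $X\cap A$ is $A$ or $1$. So either $X=K$, or $X$ is the graph of an element of $\Epi_Q(K',E_A)$. These graphs are minimal supplements. Put $\gamma(X)=1$ if $X$ is such a graph, and $\gamma(X)=0$ otherwise. Then
$$\mu(X,K)=\sum_{\rho^{-1}(Y)=X}\mu(Y,E_A)-\gamma(X),$$
because the sum of the right-hand side over the overgroups of $X$ is $1$ if $X=K$ and $0$ otherwise. Multiply by $|X\cap A|/|A|$ and sum over $X$ to get the first formula. If $A$ is abelian, the proper supplements are the $|Z^1(K',A)|$ complements, and they are maximal subgroups. This gives the second formula.
\end{proof}

\section{Two families of operators}

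The \emph{content} of the box $x=(i,j)$ of a Young diagram is $\ct(x)=j-i$. The boxes of a horizontal strip have distinct contents. We write $\lambda'$ for the conjugate of a partition $\lambda$, $e(\Theta)$ for the averaging idempotent of a group $\Theta$, and $e_\chi$ for the central idempotent of an irreducible character $\chi$.

Let $Z_0\le Z$, $R$ and $B$ be finite vector spaces over $\F=\F_q$, and put $a=\dim Z_0$, $r=\dim R$, $b=\dim B$. Let $\cX$ be the set of linear maps $x:Z_0\oplus R\oplus B\to Z$ which are the inclusion on $Z_0$ and are injective on $Z_0\oplus R$. For a subspace $U\le Z$ of dimension $d$, put $\mu(U)=(-1)^dq^{\binom d2}$. Define $\tau_Ux\in k\cX$ to be the average of the maps $x+\delta$ with $\delta\in\Hom(R\oplus B,U)$ if $U\cap x(Z_0\oplus R)=0$, and to be zero otherwise. Our first operator is
$$\cM(t)=\sum_{U\le Z}\mu(U)\,t^{\dim U}\,\tau_U .$$
We call this the \emph{model} $(Z,Z_0,R,B)$. The operator commutes with composition by the group $\cG$ of automorphisms of $Z_0\oplus R\oplus B$ of the form
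$$\begin{pmatrix}1&*&*\\0&g&*\\0&0&1\end{pmatrix},\qquad g\in GL(R).$$
For a finite set $I\subset\Z$, put $\Pi_I(t)=\prod_{i\in I}(1-q^it)$.

We use two facts about $GL_n(q)$ from Chapter~IV of \cite{Ma}. An irreducible character $\chi$ is determined by a partition $\lambda(\chi)$, its unipotent part, together with a non-unipotent part. We normalize so that the trivial character has $\lambda=(n)$ and the Steinberg character $\St_n$ has $\lambda=(1^n)$. First, the Harish-Chandra product $\chi\circ1_d$ with the trivial character of $GL_d(q)$ is the multiplicity-free sum of the characters obtained by adding a horizontal strip of $d$ boxes to $\lambda(\chi)$, keeping the non-unipotent part. Second, $\chi(1)$ is the product of $\prod_{i=1}^n(q^i-1)$, of the Schur function $s_{\lambda(\chi)'}(q^{-1},q^{-2},\dots)$, and of a factor depending only on the non-unipotent part.

\begin{lemma}\label{pure}
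Suppose that $a=b=0$ and $\dim Z=n$. The $GL(R)\times GL(Z)$-isotypic components of $k\cX$ correspond to the pairs $(\sigma,\chi)$ such that $\chi$ occurs in $\sigma\circ1_{n-r}$. On such a component, $\cM(t)$ acts as $\Pi_I(t)$, where $I$ is the set of contents of the strip $\lambda(\chi)/\lambda(\sigma)$.
\end{lemma}

\begin{proof}
The first claim holds because $\cX$ is the set of injections $R\to Z$. For a line $\ell\le Z$, let $\Theta_\ell=\{\gamma\in GL(Z)\mid(\gamma-1)Z\le\ell\}$. The element $\omega_Z=\sum_\ell e(\Theta_\ell)$ is central. Let $\lambda=\lambda(\chi)$. By the two facts above, $\omega_Z$ acts on $\chi$ as
$$\frac{q^n-1}{q-1}\cdot\frac{\dim\chi^{\Theta_\ell}}{\chi(1)}
=\frac1{q-1}\cdot\frac{s_{\lambda'/(1)}}{s_{\lambda'}}(q^{-1},q^{-2},\dots)
=\sum_{x\in\lambda}q^{\ct(x)} .$$
For the last equality, specialize the power sums by $p_j=(1-y^j)/(q^j-1)$. The hook-content formula \cite[I.3]{Ma} says that $s_{\lambda'}$ becomes $s_{\lambda'}(q^{-1},q^{-2},\dots)\prod_{x\in\lambda}(1-q^{\ct(x)}y)$. Differentiate at $y=0$ and use $\partial s_{\lambda'}/\partial p_1=s_{\lambda'/(1)}$.

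Let $x\in\cX$ have its image in a hyperplane $Z'$, and let $\cM'(t)$ be the operator for $Z'$. A subspace $U\not\le Z'$ equals $U'\oplus\ell$, with $U'=U\cap Z'$, for exactly $q^{\dim U'}$ lines $\ell$. We have $\mu(U)=-q^{\dim U'}\mu(U')$ and $\tau_Ux=\tau_\ell\tau_{U'}x$. Hence
$$\cM(t)x=\Big(1-t\sum_{\ell\not\le Z'}\tau_\ell\Big)\cM'(t)x=\big(1-t(\omega_Z-\omega_{Z'})\big)\cM'(t)x .$$
Indeed, on injections with image in $Z'$, the idempotent $e(\Theta_\ell)$ acts as $\tau_\ell$ if $\ell\not\le Z'$, and as the corresponding idempotent for $Z'$ if $\ell\le Z'$.

Choose a flag $x(R)=Z_r<\dots<Z_n=Z$ and compatible embeddings of the groups $GL(Z_j)$. Iterating, we get
$$\cM(t)x=\prod_{j=r+1}^n\big(1-t(\omega_{Z_j}-\omega_{Z_{j-1}})\big)\,x .$$
Write $x$ as the sum of the vectors $e_{\chi_n}\cdots e_{\chi_r}x$, where $\chi_j$ runs over the irreducible characters of $GL(Z_j)$. The vector $e_{\chi_{j-1}}\cdots e_{\chi_r}x$ is fixed by the pointwise stabilizer of $Z_{j-1}$ in $GL(Z_j)$. So in a non-zero term, $\chi_j$ is obtained from $\chi_{j-1}$ by adding one box $x_j$, and $\omega_{Z_j}-\omega_{Z_{j-1}}$ acts as $q^{\ct(x_j)}$. Thus $\cM(t)$ acts as claimed on each isotypic part of $x$. Since $x$ generates $k\cX$ under $GL(Z)$, the result follows.
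\end{proof}

\begin{proposition}\label{linear}
In every model, $k\cX$ has a basis of eigenvectors for $\cM(t)$, independent of $t$, with eigenvalues of the form $\Pi_I(t)$. Every $i\in I$ satisfies $i+r+b\ge\max(a,b)$.
\end{proposition}

\begin{proof}
We use induction on $\dim Z$. The case $a=b=0$ is Lemma~\ref{pure}, since $\lambda(\sigma)$ has at most $r$ rows. Fix a non-trivial additive character $\psi$ of $\F$.

\emph{Step 1: $b=0$ and $a>0$.} Write $Z=Z_0\oplus Z_1$ and $x|_R=(\phi_0,\phi_1)$, so that $\phi_0$ is arbitrary and $\phi_1$ is injective. Use the basis
$$[\eta,\phi_1]=\sum_{\phi_0}\psi(\tr\eta\phi_0)\,(\phi_0,\phi_1),\qquad\eta\in\Hom(Z_0,R).$$
A subspace $U$ contributes only if it is the graph of a map $w:U_1\to Z_0$, where $U_1\le Z_1$ and $U_1\cap\phi_1(R)=0$. In that case $\tau_U[\eta,\phi_1]$ is the average of $\psi(-\tr\eta w\delta)[\eta,\phi_1+\delta]$ over $\delta\in\Hom(R,U_1)$. Summing over $w$ kills the terms with $\delta\eta\ne0$ and multiplies the others by $q^{a\dim U}$.

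Write $R=\eta(Z_0)\oplus R'$ and let $a'$ be the rank of $\eta$. Once $\eta$ and the restriction of $\phi_1$ to $\eta(Z_0)$ are fixed, we obtain the model $(Z_1,\phi_1\eta(Z_0),R',0)$, with $t$ replaced by $q^{a-a'}t$. Induction applies. An exponent has the form $i=i'+a-a'$ with $i'+(r-a')\ge a'$, so that
\begin{equation}\label{bound1}
i+r\ge a+a'.
\end{equation}

\emph{Step 2: $b>0$.} Write $\phi=x|_R$ and $\beta=x|_B$, and use the basis
$$[\phi,\xi]=\sum_\beta\psi(\tr\xi\beta)\,(\phi,\beta),\qquad\xi\in\Hom(Z,B).$$
Fix $\xi$ and put $Z'=\Ker\xi$. Then $\tau_U$ kills $[\phi,\xi]$ unless $U\le Z'$, in which case it acts on $\phi$ as it does when $B=0$. So we may also fix the coset $\phi^0+\Hom(R,Z')$ containing $\phi$.

Put $Z_0'=Z_0\cap Z'$ and $R'=(\phi^0)^{-1}(Z'+Z_0)$, and write $R=R'\oplus B'$. Choose $z\in\Hom(R',Z_0)$ such that $\phi^0|_{R'}-z$ has its image in $Z'$. Associate with $\phi$ the maps $\phi'=\phi|_{R'}-z$ and $\beta'=(\phi-\phi^0)|_{B'}$, with values in $Z'$. Then $\phi$ is injective modulo $Z_0$ if and only if $\phi'$ is injective modulo $Z_0'$, and
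$$(Z_0+\phi(R))\cap Z'=Z_0'+\phi'(R').$$
We have therefore obtained the model $(Z',Z_0',R',B')$. If $\xi=0$, then $B'=0$ and this case has been treated. Otherwise induction applies. With $a'=\dim Z_0'\ge a-b$ and $b'=\dim B'$, we get
\begin{equation}\label{bound2}
i+r+b\ge\max(a',b')+b\ge\max(a,b).
\end{equation}
This completes the induction.
\end{proof}

For the second family, let $C$ be a group of order $\kappa$, let $u\in k$, and let $n\ge m$. Let $\cY_n$ be the set of $m$-tuples of elements of $C\times\{1,\dots,n\}$ whose second coordinates, called \emph{positions}, are distinct. The groups $C\wr S_m$ and $C\wr S_n$ act on $\cY_n$, and the actions commute. Put
$$\cN_n(g,f)=(-1)^d\prod_{j=m+d}^{n-1}(u-j\kappa)$$
if $g$ is obtained from $f$ by replacing $d$ entries by entries in positions not used by $f$, and $\cN_n(g,f)=0$ otherwise. The irreducible characters $\chi$ of $C\wr S_n$ are indexed by families of partitions, one for each irreducible character of $C$ \cite[I, Appendix~B]{Ma}. Let $\lambda(\chi)$ be the partition attached to the trivial character.

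\begin{proposition}\label{wreath}
The isotypic components of $k\cY_n$ correspond to the pairs $(\sigma,\chi)$ such that $\chi$ is obtained from $\sigma$ by adding a horizontal strip of $n-m$ boxes to $\lambda(\sigma)$. On such a component, $\cN_n$ acts as
$$\prod_{x\in\lambda(\chi)/\lambda(\sigma)}\big(u-\kappa(m+\ct(x))\big).$$
\end{proposition}

\begin{proof}
The tuple $f_0=((1,1),\dots,(1,m))$ generates $k\cY_n$ under $C\wr S_n$, and its stabilizer is $C\wr S_{n-m}$. So the first claim is Pieri's rule.

Let $C_i$ be the $i$-th copy of $C$ in $C\wr S_n$, let $c_i\in C_i$ correspond to $c\in C$, and put $J_j=\sum_{i<j}\sum_{c\in C}(i\,j)c_ic_j^{-1}$. We claim that
$$\cN_nf=(u-m\kappa-J_n)\,\cN_{n-1}f\qquad\text{for }f\in\cY_{n-1}.$$
For $h\in\cY_{n-1}$, we have $(u-m\kappa-J_n)h=(u-(n-1)\kappa)h-\sum h'$, where $h'$ runs over the tuples obtained by replacing one entry of $h$ by an entry in position $n$. So the coefficients of any $g\in\cY_{n-1}$ on the two sides agree.

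Suppose now that the $i$-th entry of $g$ has position $n$. On the right, $g$ has coefficient $-\sum_h\cN_{n-1}(h,f)$, where $h$ agrees with $g$ outside the $i$-th entry. This is zero unless $g$ arises from $f$ by $d$ replacements as above. In that case, $h_i$ is either $f_i$ or one of $(n-m-d)\kappa$ entries in unused positions, and the coefficient is
$$(-1)^d\Big(\prod_{j=m+d-1}^{n-2}(u-j\kappa)-(n-m-d)\kappa\prod_{j=m+d}^{n-2}(u-j\kappa)\Big)=\cN_n(g,f).$$
This proves the claim. Hence $\cN_nf_0=\prod_{j=m+1}^n(u-m\kappa-J_j)f_0$.

Decompose $e_\chi e_\sigma f_0$ into joint eigenvectors of the idempotents $e(C_i)$. For each of them, let $Y$ be the set of those $i$ for which $e(C_i)$ acts as $1$. It contains $m+1,\dots,n$. On the joint eigenspace, $J_j$ acts for $j>m$ as $\kappa\sum_{i\in Y,\,i<j}(i\,j)$, a multiple of a Jucys--Murphy element of $\Sym(Y)$. Our eigenvector is $\lambda(\chi)$-isotypic for $\Sym(Y)$ and $\lambda(\sigma)$-isotypic for $\Sym(Y\cap\{1,\dots,m\})$. Since the Jucys--Murphy elements act on Young's basis by contents \cite{Ju}, the formula follows.
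\end{proof}

\section{Eigenvalues of the blocks}

For a type $A$ of $H$, let $\Gamma_A(H)$ be the quotient of $\Aut_Q(H_A)$ by the conjugations by elements of $\Soc_A(H)$. The product $\Gamma(H)=\prod_A\Gamma_A(H)$ is the analogous quotient of $\Aut_Q(H)$, so it maps to $\Out(H)$. Define $m\ge1$ by $|\Soc_A(H)|=|A|^m$. We attach a \emph{label} to each irreducible character $\sigma$ of $\Gamma_A(H)$.

Suppose that $A$ is non-abelian. Then $H_A$ is the $m$-th fibre power of $E_A$, and $\Gamma_A(H)=C\wr S_m$, where $C=\Aut_Q(E_A)/A$. We put $\kappa=|C|$. The label of $\sigma$ is the partition $\lambda(\sigma)$.

Suppose that $A$ is abelian. Let $\F=\End_Q(A)$, of order $q$. Put $\epsilon=1$ if $A$ is central in $H$ and $\epsilon=0$ otherwise, so that $|A^Q|=q^\epsilon$. For an $\F$-line $\ell\le H^1(H_A,A)$, choose a cocycle $\zeta$ whose class spans $\ell$. The maps
$$\gamma_\alpha:x\longmapsto\alpha(\zeta(x))\,x,\qquad\alpha\in\Hom_Q(A,\Soc_A(H)),\quad\zeta\alpha\ne-1\text{ in }\F,$$
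form a subgroup of $\Aut_Q(H_A)$. Its image $\Theta_\ell$ in $\Gamma_A(H)$ depends only on $\ell$, so $\omega_A^H=\sum_\ell e(\Theta_\ell)$ is central. The label of $\sigma$ is the scalar by which $\omega_A^H$ acts, namely the rational number
$$\sum_\ell\dim\sigma^{\Theta_\ell}/\sigma(1).$$

A \emph{weight} of $H$ is a family $v=(v_A)$ of labels, one for each type. Let $e_v\in k\Gamma(H)$ be the sum of the central idempotents of the irreducible characters $\bigotimes_A\sigma_A$ with these labels. The $e_v$ are orthogonal and their sum is $1$.

Now let $f:K\to H$ be a socle extension, and use it to identify the types of $K$ and $H$. For weights $v$ of $H$ and $w$ of $K$, put $\pi_f(v,w)=\prod_A\pi_A$, where
$$\pi_A=\begin{cases}
\displaystyle\prod_{i\in I}\big(1-q^{\,i+m-\epsilon}\big)&\text{if $A$ is abelian and }w_A-v_A=\displaystyle\sum_{i\in I}q^i,\\[3ex]
\displaystyle\prod_{x\in w_A/v_A}\big(u_A-\kappa(m+\ct(x))\big)&\text{if $A$ is non-abelian and $w_A/v_A$ is a strip},
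\end{cases}$$
and $\pi_A=0$ in all other cases. Here a strip means a horizontal strip, $m$ refers to $H$, and $I$ is a finite subset of $\Z$. The set $I$ is unique, being given by the expansion of $w_A-v_A$ in base $q$.

Let $\cF$ be the set $\Epi_Q(K,H)$ modulo conjugation by $\Soc(H)$. Composition makes $k\cF$ a $(\Gamma(H),\Gamma(K))$-bimodule, on which $M_K$ acts.

\begin{theorem}\label{spectrum}
The operator $M_K$ acts on $e_v\,k\cF\,e_w$ as the scalar $\pi_f(v,w)$.
\end{theorem}

\begin{proof}
\emph{Separation of the types.} An epimorphism over $Q$ maps $\Soc_A(K)$ onto $\Soc_A(H)$. Hence $\Epi_Q(K,H)=\prod_A\Epi_Q(K_A,H_A)$. For two elements of this set, the subgroups $N$ and $P$ of Lemma~\ref{entries} lie in the socles, so they are the products of their components $N_A$ and $P_A$. The congruence modulo $N$ can be tested type by type, and $\mu_H(N)/|N|$ is multiplicative.

Both epimorphisms are socle extensions by Lemma~\ref{Lambda}. The kernel of either one is a direct product of minimal normal subgroups, and we may choose them so that $P$ is the product of some of them. Removing these one at a time, we compute $m_{K,P}$ by (\ref{m}) and Lemma~\ref{step}. An epimorphism onto $E_A$ over $Q$ kills the minimal normal subgroups of the other types, so $m_{K,P}=\prod_Am_{K_A,P_A}$. Thus $M_K=\bigotimes_AM_{K_A}$. We now fix $A$ and write $K$, $H$, $\cF$ for $K_A$, $H_A$ and the corresponding factor of $\cF$.

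\emph{Non-abelian type.} Here $K$ is a fibre power of $E_A$, say the $n$-th. An element of $\Epi_Q(K,E_A)$ is one of the $n$ projections followed by an element of $\Aut_Q(E_A)$. An element of $\Epi_Q(K,H)$ is an $m$-tuple of such maps using distinct projections. So $\cF=\cY_n$.

For two tuples $f$ and $g$, the group $N=g(\Ker f)$ is the product of the $d$ factors $A$ for which $g_i$ uses a projection not used by $f$. The tuples agree modulo $N$ if and only if $g_i=f_i$ for all other $i$. In that case Lemmas~\ref{entries} and~\ref{step} give
$$M_K(g,f)=(-1)^d|A|^{-d}\prod_{j=m+d}^{n-1}(u_A-j\kappa).$$
The class of $g$ in $\cF$ contains $|A|^d$ such tuples. Hence $M_K$ acts on $k\cF$ as $\cN_n$, with $u=u_A$, and Proposition~\ref{wreath} applies.

\emph{Abelian type.} Let $L$ be the kernel of $H\to Q$, and let $D=\Hom_Q(L,A)$, an $\F$-space of dimension $m$. The homomorphisms $K\to H$ over $Q$ are the pointwise products $g=\delta\cdot f$, where
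$$\delta\in Z^1(K,L)=\Hom_\F(D,Z^1(K,A)).$$
For $\zeta\in Z^1(H,A)$, we have $g^*\zeta=f^*\zeta+\delta(\zeta|_L)$. Moreover $g$ is surjective if and only if $g^*$ is injective, because a maximal subgroup of $H$ supplementing $L$ is the zero set of a non-zero cocycle.

Put $Z=H^1(K,A)$ and $Z_0=H^1(Q,A)$. Let $R$ be the image of the restriction map $H^1(H,A)\to D$, whose kernel is $Z_0$. Write $H^1(H,A)=Z_0\oplus R$ and $D=R\oplus B$. Attach to $g=\delta\cdot f$ the map $x_g$ which equals $g^*$ on $Z_0\oplus R$ and the class of $\delta$ on $B$. Conjugation by $L$ changes $\delta$ by an arbitrary coboundary. So $g\mapsto x_g$ identifies $\cF$ with the set $\cX$ of the model $(Z,Z_0,R,B)$, and multiplication by a cocycle becomes addition of its class. An automorphism $\nu\cdot\mathrm{id}$ of $H$ sends $x_g$ to $x_g(1+\nu)$, so $\Gamma_A(H)$ acts as the group $\cG$.

We compute the entries, letting $f$ now be any element of $\Epi_Q(K,H)$. Let $g=\delta\cdot f$, let $U_0=\delta(D)$, and put $d=\dim U_0$. The annihilator in $D$ of $N=g(\Ker f)$ is $\delta^{-1}(f^*Z^1(H,A))$. Hence $f$ and $g$ agree modulo $N$ if and only if $U_0\cap f^*Z^1(H,A)=0$, and then $N\cong A^d$. Let $z_H$ and $z_K$ be the dimensions of $Z^1(H,A)$ and $Z^1(K,A)$. Each additional factor $E_A$ raises the dimension of $Z^1$ by one, so Lemmas~\ref{entries} and~\ref{step} give
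$$M_K(g,f)=\frac{\mu(U_0)}{|A|^d}\prod_{i=z_H+d}^{z_K-1}\Big(1-\frac{q^i}{|A|}\Big)=\sum_U\frac{\mu(U)}{|A|^{\dim U}},$$
where $U$ runs over the subspaces of $Z^1(K,A)$ with $U_0\le U$ and $U\cap f^*Z^1(H,A)=0$. The second equality is the $q$-binomial theorem, since there are $q^{jz_H}\binom{z_K-z_H-d}{j}_q$ such subspaces of dimension $d+j$. The expression as a sum over $U$ is also valid when $U_0$ meets $f^*Z^1(H,A)$, the sum being empty.

The group of coboundaries has order $|A|/q^\epsilon$. So a $j$-dimensional subspace of $Z$ meeting $f^*H^1(H,A)$ trivially is the image of $(|A|/q^\epsilon)^j$ subspaces $U$ meeting $f^*Z^1(H,A)$ trivially. Each $U$ contains the images of $q^{mj}$ maps $\delta$. It follows that
\begin{equation}\label{identify}
M_K=\cM(q^{m-\epsilon})\quad\text{on }k\cF .
\end{equation}

It remains to read the eigenvalues from the labels. Let $\ell\le Z$ be a line spanned by the class of $\zeta$. We have $f\gamma_\alpha=(f\alpha\zeta)\cdot f$. If $\ell=f^*\ell'$ for a line $\ell'\le H^1(H,A)$, this gives $f\,e(\Theta_\ell)=e(\Theta_{\ell'})f$, while $\tau_\ell f=0$. Otherwise $\zeta$ is non-zero on $\Ker f$, so the linear map $\alpha\mapsto(f\alpha,\zeta\alpha)$ is onto $\Hom_Q(A,L)\times\F$, and $f\,e(\Theta_\ell)=\tau_\ell f$. Therefore
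$$\sum_\ell\tau_\ell f=f\,\omega_A^K-\omega_A^H\,f .$$
Thus $\sum_\ell\tau_\ell$ acts as $w_A-v_A$ on the component with labels $v_A$ and $w_A$. But $\sum_\ell\tau_\ell$ is the coefficient of $-t$ in $\cM(t)$. On a basis vector of Proposition~\ref{linear} with eigenvalue $\Pi_I(t)$, it acts as $\sum_{i\in I}q^i$, and this number determines $I$. So a non-zero component satisfies $w_A-v_A=\sum_{i\in I}q^i$ for a unique $I$, and $\cM(t)$ acts on it as $\Pi_I(t)$. We conclude by (\ref{identify}).
\end{proof}

\section{Evaluation of simple functors}

For $f\in\cE(K,H)$, let $\Sigma_f$ be the stabilizer of $\Ker f$ in $\Aut(K)$. Each $\phi\in\Sigma_f$ induces an automorphism $\phi_f$ of $H$, defined by $\phi_ff=f\phi$. For a simple $k\Out(K)$-module $W$, define
\begin{equation}\label{c}
c_{V,W}=\sum_f\frac1{|\Sigma_f|}\sum_{\phi\in\Sigma_f}\ \sum_{\pi_f(v,w)\ne0}\chi_V(e_v\phi_f)\,\chi_W(e_w\phi^{-1}).
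\end{equation}
Here $\chi_V$ and $\chi_W$ are the characters of $V$ and $W$, the first sum runs over representatives of the orbits of $\Aut(H)\times\Aut(K)$ on $\cE(K,H)$, and the last sum runs over pairs of weights. In particular $c_{V,W}=0$ unless $K$ is a socle extension of $H$.

\begin{theorem}\label{main}
Let $G$ and $H$ be finite groups and let $V$ be a simple $k\Out(H)$-module. The numbers $c_{V,W}$ are non-negative integers, and
$$\dim S_{H,V}(G)=\sum_{(T,S)}\ \sum_W\ c_{V,W}\,\dim W^{N_G(T,S)},$$
where $(T,S)$ runs over the conjugacy classes of saturated sections of $G$ with $m_{T,S}\ne0$, and $W$ runs over the simple $k\Out(T/S)$-modules up to isomorphism.
\end{theorem}

\begin{proof}
Inner automorphisms of $K$ act trivially on $V[\cE(K,H)]$. By Proposition~\ref{reduction}, it suffices to show that $c_{V,W}$ is the multiplicity of $W$ in $M_KV[\cE(K,H)]$. This multiplicity is the rank of $M_K$ on $\Hom_{k\Aut(K)}(W,V[\cE(K,H)])$.

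The latter space consists of the maps $\Phi:\cE(K,H)\to\Hom_k(W,V)$ such that $\Phi(\theta f\phi)=\theta\,\Phi(f)\,\phi$ for $\theta\in\Aut(H)$ and $\phi\in\Aut(K)$. Evaluation at the orbit representatives identifies it with $\bigoplus_f\Hom_{k\Sigma_f}(W,V)$. Such a map $\Phi$ is constant on classes modulo $\Soc(H)$, so Theorem~\ref{spectrum} gives
$$(M_K\Phi)(f)=\sum_{v,w}\pi_f(v,w)\,e_v\,\Phi(f)\,e_w .$$
The group $\Sigma_f$ permutes the pairs of weights and preserves $\pi_f$. Hence the image of $M_K$ on the summand indexed by $f$ is
\begin{equation}\label{space}
\Big(\bigoplus_{\pi_f(v,w)\ne0}\Hom_k(e_wW,\,e_vV)\Big)^{\Sigma_f}.
\end{equation}
The trace of $\Psi\mapsto e_v\phi_f\Psi\phi^{-1}e_w$ on $\Hom_k(W,V)$ is $\chi_V(e_v\phi_f)\chi_W(e_w\phi^{-1})$. Averaging over $\Sigma_f$, we see that the dimension of (\ref{space}) is the term indexed by $f$ in (\ref{c}).
\end{proof}

There is no cancellation in the formula, so it settles the vanishing problem.

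\begin{corollary}\label{simples}
The simple $kB(G,G)$-modules correspond bijectively to the isomorphism classes of pairs $(H,V)$ with the following property. There are a saturated section $(T,S)$ of $G$ with $m_{T,S}\ne0$ and a simple $k\Out(T/S)$-module $W$ such that $c_{V,W}\ne0$ and $W^{N_G(T,S)}\ne0$. Their dimensions are given by Theorem~\ref{main}.
\end{corollary}

\begin{proof}
By Section~3 of \cite{BST1}, the simple modules are the non-zero evaluations $S_{H,V}(G)$, and non-isomorphic pairs give non-isomorphic modules.
\end{proof}

\begin{theorem}\label{modular}
Let $k$ be algebraically closed of characteristic $p$, where $p$ does not divide $|K|\,|\Aut(K)|$ for any subquotient $K$ of $G$, and let $H$ be a subquotient of $G$. Then Theorem~\ref{main} and Corollary~\ref{simples} hold, provided that the conditions $m_{T,S}\ne0$ and $\pi_f(v,w)\ne0$ are read in $k$ and $c_{V,W}$ is defined as the sum over $f$ of the dimensions of the spaces (\ref{space}).
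\end{theorem}

\begin{proof}
Proposition~\ref{reduction} only uses that $|G|$ is invertible. The set of characters with a given weight is stable under Galois conjugation, so $e_v$ and $e_w$ have rational coefficients, with denominators dividing $|\Gamma(H)|$ and $|\Gamma(K)|$. Also $\pi_f(v,w)\in\Z[1/|K|]$. So the identity $M_Kf=\sum_{v,w}\pi_f(v,w)\,e_vfe_w$ of Theorem~\ref{spectrum} can be reduced modulo $p$. All the group algebras involved are semisimple, and the proof of Theorem~\ref{main} applies up to (\ref{space}).
\end{proof}

\section{Exceptional pairs}

We return to characteristic zero. Call an irreducible character $\sigma$ of $\Gamma_A(H)$ \emph{singular} if, for some socle extension $K\to H$, the operator $M_{K_A}$ has a non-zero kernel on the $\sigma$-isotypic component of the factor of $k\cF$ indexed by $A$. Call $(H,V)$ \emph{exceptional} if, for some type $A$, the restriction of $V$ to $\Gamma_A(H)$ has a singular constituent.

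For an abelian type, we keep the notation of the proof of Theorem~\ref{spectrum} and identify $\Gamma_A(H)$ with $\cG$. Thus $a=\dim_\F H^1(Q,A)$ and $m=r+b$. The description of maximal subgroups by cocycles shows that $\Soc_A(H)\cap\Phi(H)\cong A^b$, where $\Phi(H)$ is the Frattini subgroup. We inflate $\St_r$ from $GL(R)$ to $\cG$, with $\St_0=1$. When $a=b=1$, a non-trivial additive character $\psi$ of $\F$, applied to the upper right entry, is a linear character of the stabilizer of $R$ in $\cG$. Let $\rho_\psi$ be the induced character. It is irreducible on the Heisenberg subgroup of $\cG$, so $\St_r\otimes\rho_\psi$ is irreducible.

\begin{theorem}\label{list}
If $A$ is abelian, then $\sigma$ is singular exactly in the following cases.
\begin{enumerate}
\item $A$ is not central, $a=b=0$, and $\sigma=\St_r$.
\item $A$ is central, $a=b=0$, and $\lambda(\sigma)$ has exactly $r-1$ rows.
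\item $A$ is central, $\{a,b\}=\{0,1\}$, and $\sigma=\St_r$.
\item $A$ is central, $a=b=1$, and $\sigma=\St_r\otimes\rho_\psi$ for some $\psi\ne1$.
\end{enumerate}
If $A$ is non-abelian, then $\sigma$ is singular if and only if $u_A/\kappa=m+j-1-\lambda(\sigma)'_j$ for some $j\ge1$. This forces $u_A/\kappa$ to be a non-negative integer.
\end{theorem}

\begin{proof}
The boxes occurring in horizontal strips added to $\lambda$ are the boxes $(\lambda'_j+1,j)$, of contents $j-1-\lambda'_j$. So the non-abelian case follows from Proposition~\ref{wreath}.

Let $A$ be abelian. By (\ref{identify}), an eigenvalue vanishes if and only if its set $I$ contains $\epsilon-m$. By Proposition~\ref{linear}, this requires $\max(a,b)\le\epsilon$. Note that $\dim Z$ can be made arbitrarily large by the choice of $K$.

If $a=b=0$, we apply Lemma~\ref{pure}, with $m=r\ge1$. Since $|\lambda(\sigma)|\le r$, the content $-r$ occurs only for the box $(r+1,1)$, and the content $1-r$ only for the box $(r,1)$. The first box requires $\lambda(\sigma)=(1^r)$, and the second requires that $\lambda(\sigma)$ have $r-1$ rows. This gives (1) and (2).

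In the other cases $\epsilon=1$, and we follow the proof of Proposition~\ref{linear}. If $(a,b)=(1,0)$, then (\ref{bound1}) forces $\eta=0$. On the span of the vectors $[0,\phi_1]$, the group $\cG$ acts through $GL(R)$, and we have the model $(Z_1,0,R,0)$ with $t$ replaced by $qt$. So the content $-r$ must occur, which means that $\sigma=\St_r$.

If $b=1$, then (\ref{bound2}) forces $a'=b'=0$. For $a=0$, this means that $\xi\phi=0$. For fixed $\xi$, the group $\cG$ acts on the span of these vectors $[\phi,\xi]$ through $GL(R)$, and we have the model $(\Ker\xi,0,R,0)$. Again the content $-r$ must occur. This completes (3).

For $a=b=1$, the condition means that $Z=Z_0\oplus\Ker\xi$. For fixed $\xi$, the span of all the $[\phi,\xi]$ is a $k\cG$-module, induced from the span of those with $\xi\phi=0$. On this subspace, $\cM(t)$ is the operator of the model $(\Ker\xi,0,R,0)$. The stabilizer of $R$ acts on it by the natural action of $GL(R)$, twisted by a non-trivial character of the upper right entry. Every such character occurs as $\xi$ varies. The content $-r$ must occur once more, and inducing gives (4).
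\end{proof}

\begin{corollary}\label{generic}
If $(H,V)$ is not exceptional, then
$$S_{H,V}(G)\cong\bigoplus_{(T,P)}V^{N_G(T,P)},$$
where $(T,P)$ runs over the conjugacy classes of sections of $G$ with $T/P\cong H$ and $m_{T,\Lambda(T,P)}\ne0$.
\end{corollary}

\begin{proof}
The operator $M_K$ is invertible on all $\Gamma(H)$-isotypic components of $k\cF$ which occur in $V$. Hence it is invertible on $V[\cE(K,H)]$, and it can be omitted in Proposition~\ref{reduction}. The group $\Aut(H)$ acts freely on $\cE(T/S,H)$. For $(T,S)$ saturated, its orbits correspond by Lemma~\ref{Lambda} to the subgroups $P\trianglelefteq T$ with $T/P\cong H$ and $\Lambda(T,P)=S$. Each orbit contributes one copy of $V$, and the result follows by taking fixed points.
\end{proof}

Recall that a group is \emph{$p$-elementary} if it is the direct product of a $p$-group and a cyclic $p'$-group.

\begin{corollary}\label{pgroups}
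Let $H\ne1$ be a $p$-group. The pair $(H,V)$ is exceptional only when $H\cong C_p^r$ and $V$ is as in case (2) of Theorem~\ref{list}, or when $H\cong C_{p^n}\times C_p^r$ with $n\ge2$ and $V$ lies over a character of case (4). For all other pairs,
$$\dim S_{H,V}(G)=\sum_{(T,P)}\dim V^{N_G(T,P)},$$
summed over the conjugacy classes of sections of $G$ with $T/P\cong H$ and $T$ $p$-elementary.
\end{corollary}

\begin{proof}
The only type is the central type $C_p$. If $a=0$, then $Q=1$, so $H$ is elementary abelian and $b=0$. If $a=1$, then $Q$ is cyclic and non-trivial. Hence $H$ is abelian, $H\cong C_{p^n}\times C_p^r$ with $n\ge2$, and $b=1$. This gives the first statement.

Let $T/P\cong H$ and $\Lambda=\Lambda(T,P)$, so that $T/\Lambda\cong H\times C_p^d$ for some $d$. If $m_{T,\Lambda}\ne0$, then $\beta(T)$ is a $p$-group, which is equivalent to $T$ being $p$-elementary (Section~2 of \cite{Bo3}). Conversely, let $T=T_p\times C$ be $p$-elementary. Every homomorphism $T\to C_p$ kills $\Lambda$, so $\Lambda=\Lambda_p\times C$ with $\Lambda_p\le\Phi(T_p)$. Then $\beta(T)\cong\beta(T_p)\cong\beta(T_p/\Lambda_p)$, so $m_{T,\Lambda}\ne0$. Now apply Corollary~\ref{generic}.
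\end{proof}

\section{Examples}

\begin{example}
Let $H=C_p^r$ with $r\ge1$, and let $V$ be any simple $kGL_r(p)$-module. The socle extensions of $H$ are the groups $C_p^n$ with $n\ge r$. As in Corollary~\ref{pgroups}, the sections contributing to Theorem~\ref{main} are those for which $T$ is $p$-elementary and $T/S\cong C_p^n$ is its largest elementary abelian $p$-quotient. By Lemma~\ref{pure}, we have $c_{V,W}=1$ if $W$ is obtained from $V$ by adding to $\lambda(V)$ a horizontal strip which avoids the box $(r,1)$. Otherwise $c_{V,W}=0$.

For $V$ trivial, this box can be added only if $r=2$, and then only the trivial module $W$ survives. So $\dim S_{C_p^2,k}(G)$ is the number of conjugacy classes of non-cyclic $p$-elementary subgroups of $G$. Together with Corollary~\ref{pgroups}, this recovers the theorem of \cite{Bo3} for $H\ne1$.
\end{example}

\begin{example}
Let $G=A_5$ and $H=C_3$. The only candidate sections are $(C_3,1)$ and $(A_4,V_4)$, and $m_{A_4,V_4}=0$. So $S_{C_3,V}(A_5)\cong V^{N_G(C_3)}$. This has dimension $1$ for the trivial module and $0$ for the sign module, in agreement with Section~13 of \cite{BST1}.
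\end{example}

\begin{example}
Let $H$ be a non-abelian simple group. Then $Q=1$, $m=1$, $u_A=0$ and $\Gamma(H)=\Out(H)$. The label of $V$ is $(1)$ if $V$ is trivial and is empty otherwise. By Theorem~\ref{list}, only the trivial module is exceptional. The socle extensions are the powers $H^n$, and $\beta(H^n)\cong H$ by Lemma~\ref{step}. So for every non-trivial $V$ and every $G$,
$$\dim S_{H,V}(G)=\sum_{(T,P)}\dim V^{N_G(T,P)},$$
summed over the conjugacy classes of sections with $T/P\cong H\cong\beta(T)$.
\end{example}

\begin{example}
Let $H=SL_2(5)$ and $G=H\times C_2^n$, and let $V$ be either of the two simple $k\Out(H)$-modules. The only type is the centre, with $a=r=0$ and $b=1$, so $(H,V)$ is exceptional. The subgroups of $G$ having $H$ as a quotient are the groups $T=H\times Y$ with $Y\le C_2^n$, and $G$ acts on them by inner automorphisms. If $Y$ has rank $d$, then $V[\cE(T,H)]$ has dimension $2^d$. By Step~2 of Proposition~\ref{linear}, the eigenvalues of $M_T$ on it are
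$$\prod_{0\le i<\dim\Ker\xi}(1-2^i),\qquad\xi\in\Hom(\F_2^d,\F_2).$$
Such a product is non-zero only when $\xi$ is injective. So $M_T$ has rank $1$ if $d\le1$ and rank $0$ otherwise, and
$$\dim S_{H,V}(SL_2(5)\times C_2^n)=2^n .$$
By contrast, $G$ has $\sum_d2^d\binom nd_2$ conjugacy classes of sections with quotient $H$.
\end{example}

\end{document}
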